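\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\EL}{\mathcal{EL}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\claim}[1]{\medskip\par\noindent\textbf{Claim #1.}\ }

\begin{document}

\begin{center}
\large\bfseries Ending lamination spaces of non-orientable surfaces are
N\"obeling spaces in genus at most three, but not in general
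\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We prove that the ending lamination space of the non-orientable
surface of genus $g$ with $p$ punctures is $(g+p-5)$--connected, and no more.
For $g\leq 3$ it is the N\"obeling space of dimension $g+p-4$. For closed
surfaces of even genus $g\geq 4$ it is not a N\"obeling space of any dimension.
\end{abstract}

\section{Introduction}

Let $N_{g,p}$ be the connected sum of $g\geq 1$ projective planes with $p$
punctures, and let $S_{g,p}$ be the orientable surface of genus $g$ with $p$
punctures. The \emph{ending lamination space} $\EL$ of a hyperbolic surface of
finite type is the set of its minimal filling geodesic laminations. It carries
the quotient topology coming from measured laminations. For orientable surfaces
the curve complex is hyperbolic \cite{MM}, and Klarreich \cite{Kla} identified
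its boundary with $\EL$.

\begin{defin}
The \emph{N\"obeling space of dimension $m$} is the set of points of $\R^{2m+1}$
with at most $m$ rational coordinates. For $m=1$ it is called the
\emph{N\"obeling curve}.
\end{defin}

Bestvina and Bromberg asked whether ending lamination spaces are N\"obeling
spaces (see \cite[Introduction]{G2}). The evidence so far has been positive. Put
$n=3g-4+p$. Following work of Leininger--Schleimer \cite{LS}, Gabai \cite{G1}
proved that $\EL(S_{g,p})$ is path connected and locally path connected for
$n\geq 1$. Hensel and Przytycki \cite{HP} showed that $\EL(S_{0,5})$ is the
N\"obeling curve, and conjectured that $\EL(S_{g,p})$ is always the N\"obeling
space of dimension $n$. Gabai \cite{G2} confirmed this for $g=0$, and proved in
every genus that $\EL(S_{g,p})$ is $(n-1)$--connected and locally
$(n-1)$--connected. Upper bounds on the dimension are given in \cite{G2,BB}.

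Measured laminations on non-orientable surfaces behave quite differently. By
Danthony--Nogueira \cite{DN}, those with a closed one-sided leaf form an open
dense set of full measure, so the filling ones are nowhere dense. Their closure
has been studied by Erlandsson--Gendulphe--Pasquinelli--Souto \cite{EGPS} and
Khan \cite{Kh}. To our knowledge, even the connectedness of $\EL(N_{g,p})$ has
not been decided. We first find its exact degree of connectivity.

\begin{theorem}
\label{connectivity}
Suppose that $m=g+p-4\geq 0$. Then $\EL(N_{g,p})$ is $(m-1)$--connected and
locally $(m-1)$--connected. It is not $m$--connected, and its dimension is at
least $m$.
\end{theorem}

So the only N\"obeling space that $\EL(N_{g,p})$ could be is the one of dimension
$m$. In low genus this is what happens.

\begin{theorem}
\label{low genus}
If $g\leq 3$ and $m=g+p-4\geq 0$, then $\EL(N_{g,p})$ is homeomorphic to the
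N\"obeling space of dimension $m$.
\end{theorem}

Our main result is that the pattern breaks in genus four. It gives the first
examples, as far as we know, for which the question of Bestvina and Bromberg has
a negative answer.

\begin{theorem}
\label{main}
Let $g\geq 4$ be even. Then $\EL(N_{g,0})$ is not $(g-4)$--connected, but it
contains a copy of every compact metric space of dimension $g-3$. In particular,
it is not homeomorphic to any N\"obeling space.
\end{theorem}

In the lowest dimensions we obtain the following.

\begin{cor}
\label{corollary}
For $g+p\geq 4$, the space $\EL(N_{g,p})$ is connected if and only if
$g+p\geq 5$. The ending lamination spaces of $N_{1,4}$, $N_{2,3}$ and $N_{3,2}$
are N\"obeling curves. The space $\EL(N_{4,0})$ is disconnected, but contains a
Menger curve.
\end{cor}

The reason for Theorem~\ref{main} is the following. The number $m+1$ is the
codimension, among measured laminations, of the cones spanned by the largest
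multicurves. These multicurves have $g$ one-sided components. In even genus there
is an involution whose invariant multicurves have at most two one-sided
components, and the invariant laminations leave room for one more dimension.

We do not settle the conjecture of Hensel and Przytycki, which concerns
orientable surfaces. We also leave open the exact dimension in
Theorem~\ref{main}, and whether the remaining non-orientable surfaces of genus at
least four give N\"obeling spaces.

\medskip
The article is organised as follows. Sections~\ref{section Nobeling}
and~\ref{section laminations} collect what we need about N\"obeling spaces and
laminations. In Section~\ref{section markers} we show how to push families of
laminations towards the filling ones. The strategy and the idea of a marker are
Gabai's \cite{G1,G2}. We replace his markers by an axiomatic notion, which allows
an induction over subsurfaces and treats one-sided curves together with two-sided
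ones. For orientable surfaces this gives a short proof of his connectivity
theorem. Theorem~\ref{connectivity} is proved in
Section~\ref{section connectivity}, Theorem~\ref{low genus} in
Sections~\ref{section dimension} and~\ref{section universality}, and
Theorem~\ref{main} in Section~\ref{section even}.

\section{N\"obeling spaces}
\label{section Nobeling}

The N\"obeling space of dimension $m$ is $(m-1)$--connected, has covering
dimension $m$, and contains a copy of every separable metric space of dimension
at most $m$. Here and below, $(-1)$--connected means non-empty. We write
$I=[0,1]$.

\begin{defin}
A space $X$ has the \emph{locally finite $m$--discs property} if for every open
cover $\U$ and every sequence of maps $f_j\colon I^m\to X$ there are maps
$f_j'\colon I^m\to X$ satisfying the following. For all $j$ and $t$, the points
$f_j(t)$ and $f'_j(t)$ lie in a common member of $\U$. Moreover, each point of $X$
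has a neighbourhood meeting only finitely many of the sets $f'_j(I^m)$.
\end{defin}

We use the following form of the characterisation theorem of Ageev, Levin and
Nag\'orko (see \cite{Nag}).

\begin{theorem}[{\cite[Corollary 2.6]{HP}}]
\label{characterisation}
A Polish space of dimension $m$ which is $(m-1)$--connected, locally
$(m-1)$--connected, and has the locally finite $m$--discs property is
homeomorphic to the N\"obeling space of dimension $m$.
\end{theorem}

For $m=0$ this is the Alexandrov--Urysohn characterisation of the irrationals.

\section{Laminations}
\label{section laminations}

Let $N$ be a complete hyperbolic surface of finite area, with universal cover
$\HH$. Until Section~\ref{section sphere} we allow $N$ to be orientable. A
\emph{curve} is a simple closed geodesic, one-sided or two-sided. A \emph{piece}
is a component of the complement of a finite, possibly empty, union of disjoint
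curves. A curve is \emph{adjacent} to a piece if it lies in its frontier. An
\emph{arc across} a piece $Y$ is a compact geodesic segment with interior in $Y$
and endpoints in the frontier of $Y$.

Let $\ML(Y)$ be the space of compactly supported measured laminations in $Y$,
including $0$. It is closed in $\ML(N)$. To \emph{cross} means to intersect
transversely, so no curve crosses itself. A geodesic in $\HH$ crosses
$\nu\in\ML(N)$ if it crosses a lift of a leaf of $\nu$. We say that a non-zero
$\nu\in\ML(Y)$ \emph{fills} $Y$ if it crosses all curves in $Y$. Thus
$\EL=\EL(N)$ consists of the supports of the laminations filling $N$. We
\emph{normalise} a non-zero lamination by scaling it to length one. Normalised
laminations form a compact set, and $\Delta(\lambda)$ denotes the compact convex
set of those with support $\lambda\in\EL$.

We use the following standard facts. For non-orientable surfaces see
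\cite[Section 2]{EGPS}.

\begin{description}
\item[(L1)] A measured lamination is a finite sum of minimal components. Each of
them is a weighted curve or fills a unique piece. If $\nu$ fills $Y$, then $\nu$
is minimal, has no closed leaves, and each of its leaves meets each arc across $Y$
in infinitely many points.

\item[(L2)] If $\nu_j\to\nu$, then each lift of a leaf of $\nu$ is a limit of
lifts of leaves of $\nu_j$. Hence if geodesics $\ell_j$ do not cross $\nu_j$ and
converge to $\ell$, then $\ell$ does not cross $\nu$.

\item[(L3)] If a geodesic $\ell\subset\HH$ crosses neither $\lambda\in\EL$ nor
$\nu\neq 0$, then $\nu$ has support $\lambda$. Indeed, the complementary regions
of $\lambda$ are ideal polygons with at most one puncture. So $\ell$ is asymptotic
to a leaf, and the closure of its image in $N$ contains $\lambda$.

\item[(L4)] Let $\nu_j\in\Delta(\lambda_j)$. Then $\lambda_j\to\lambda$ in $\EL$
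if and only if all accumulation points of $(\nu_j)$ lie in $\Delta(\lambda)$. The
space $\EL$ is Polish and finite-dimensional.

\item[(L5)] The space $\ML(Y)$ is homeomorphic to a Euclidean space. For a curve
$\gamma\subset Y$ there is a homeomorphism
$$\ML(Y)\cong\ML(Y\setminus\gamma)\times E,$$
where $E=\R^2$ if $\gamma$ is two-sided and $E=\R$ if it is one-sided. The
laminations not crossing $\gamma$ correspond to $\ML(Y\setminus\gamma)\times\rho$,
where $\rho=[0,\infty)\subset E$ is a coordinate ray. For $s\in\rho$, the pair
$(\nu_0,s)$ corresponds to $\nu_0+s\gamma$.
\end{description}

For orientable surfaces (L4) can be found in \cite{G2}. If $N$ is non-orientable
with orientation cover $S$, then $\EL(N)$ is the closed subspace of $\EL(S)$ fixed
by the deck involution, and (L4) follows. Fact (L5) is the Dehn--Thurston theorem
for a pants decomposition containing $\gamma$, extended to non-orientable surfaces
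by Papadopoulos--Penner \cite[Theorems 2.6 and 2.7]{PP}. If $\gamma$ separates
$Y$, then $\ML(Y\setminus\gamma)$ is the product of the spaces for the two
components.

The next lemma lets us pass from $\EL$ to $\ML(N)$. Let $B^k$ denote the open unit
ball, with boundary $S^{k-1}$.

\begin{lemma}
\label{selection}
\begin{enumerate}[(i)]
\item Let $K\subset\EL$ be compact, and let $W\subset K\times\ML(N)$ be an open
set containing $\{\lambda\}\times\Delta(\lambda)$ for all $\lambda\in K$. Then
there is a continuous map $K\to\ML(N)$ with graph in $W$.
\item For a continuous $\psi\colon S^{k-1}\to\EL$ there is a continuous
$F\colon B^k\to\ML(N)$ such that, as $x\to z\in S^{k-1}$, the point $F(x)$
eventually lies in any given neighbourhood of $\Delta(\psi(z))$. If $O$ is a
neighbourhood of $\Delta(\lambda_0)$ and the image of $\psi$ is sufficiently close
to $\lambda_0$, we can arrange $F(B^k)\subset O$.
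\end{enumerate}
\end{lemma}

\begin{proof}
Intersection numbers with finitely many curves, taken in the orientation cover,
embed $\ML(N)$ as a closed subset of some $\R^d$ \cite{FLP}. The embedding is
linear on each $\Delta(\lambda)$. By (L5) there is a retraction
$\mathrm{pr}\colon\R^d\to\ML(N)$.

For (i), take a partition of unity $(p_\alpha)$ on $K$ with supports of small
diameter. Choose $\lambda_\alpha$ in the support of $p_\alpha$ and
$\nu_\alpha\in\Delta(\lambda_\alpha)$, and use the map
$\mathrm{pr}(\sum p_\alpha\nu_\alpha)$. By (L4), the $\nu_\alpha$ occurring near
$\lambda$ lie in a small convex neighbourhood of $\Delta(\lambda)$ in $\R^d$. By
compactness, the graph lies in $W$ once the diameters are small enough.

For (ii), use the same formula with a locally finite partition of unity on $B^k$,
each of whose supports has diameter smaller than its distance from $S^{k-1}$. Take
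$\nu_\alpha\in\Delta(\psi(z_\alpha))$, where $z_\alpha\in S^{k-1}$ is a point
nearest to the support of $p_\alpha$. Both assertions follow from (L4) and
convexity as before.
\end{proof}

\section{Markers}
\label{section markers}

Our aim is to deform a family of measured laminations so that it crosses a given
curve, without losing what was gained at earlier steps. The conditions that we can
preserve are the following.

\begin{defin}
A \emph{marker} is an open set $O\subset\ML(N)\setminus\{0\}$ with two properties.
\begin{description}
\item[(Components)] Whether $\nu$ lies in $O$ depends only on its support, and
$\nu\in O$ if and only if some minimal component of $\nu$ lies in $O$.
\item[(Replacement)] If a curve $\gamma$ lies in $O$, then so does every
lamination filling a piece adjacent to $\gamma$.
\end{description}
\end{defin}

A union of markers is a marker. A \emph{box} is the set $\beta$ of geodesics in
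$\HH$ joining two open intervals of $\partial\HH$ with disjoint closures. A
lamination \emph{hits} $\beta$ if one of its leaves has three distinct lifts in
$\beta$. Let $O_\beta$ be the set of measured laminations hitting $\beta$. This is
a version of Gabai's markers \cite{G2}. Since leaves of measured laminations are
recurrent, a non-closed leaf with one lift in $\beta$ has infinitely many.

\begin{lemma}
\label{examples}
The following sets are markers.
\begin{enumerate}[(i)]
\item The set $O_\beta$, for a box $\beta$.
\item The set $O_\delta$ of laminations crossing a curve $\delta$.
\item The set $O[B]=O\cup\{\nu:\nu\text{ has a leaf in }B\}$, where $O$ is a union
of sets $O_\beta$ and $B$ is a finite set of curves. Here we assume that each
$\gamma\in B$ has a lift in one of these boxes, and that $O$ contains all
laminations filling a piece adjacent to $\gamma$.
\end{enumerate}
\end{lemma}

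\begin{proof}
Property (Components) is clear in all cases.

(i) Openness follows from (L2). Let $\gamma_1,\gamma_2,\gamma_3\in\beta$ be lifts
of a curve $\gamma$, with $\gamma_2$ separating the other two. Let $\nu$ fill a
piece $Z$ adjacent to $\gamma$. A lift of $Z$ borders $\gamma_2$ on at least one
side, say the side of $\gamma_1$. The common perpendicular from $\gamma_2$ to
$\gamma_1$ then begins with a lift of an arc across $Z$. By (L1), infinitely many
lifts of any leaf of $\nu$ cross this perpendicular. They separate $\gamma_1$ from
$\gamma_2$, so they lie in $\beta$.

(ii) Openness again follows from (L2). If $\gamma$ crosses $\delta$, then $\delta$
contains an arc across each piece adjacent to $\gamma$, and (L1) applies.

(iii) Property (Replacement) holds by (i) and the hypothesis. For openness, let
$\nu$ have a leaf $\gamma\in B$ with a lift $\tilde\gamma$ in one of the boxes
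$\beta$. Let $a\neq 1$ be a deck transformation preserving $\tilde\gamma$. By
(L2), any $\nu'$ close to $\nu$ has a leaf with a lift $\ell$ so close to
$\tilde\gamma$ that $\ell,a\ell,a^2\ell\in\beta$. Either $\ell=\tilde\gamma$, or
these three lifts are distinct. In both cases $\nu'\in O[B]$.
\end{proof}

A \emph{constraint} on a space $P$ is a pair $(A,O)$, where $A\subset P$ is closed
and $O$ is a marker. A map $f\colon P\to\ML(Y)$ \emph{satisfies} it if
$f(A)\subset O$. Given a family of constraints, a \emph{deformation} is a homotopy
all of whose stages satisfy them.

\begin{rem}
\label{extension}
Suppose that $P$ is a metric space, $Q\subset P$ is compact, and $f$ satisfies a
locally finite family of constraints. Then any deformation of $f|_Q$ extends to a
deformation of $f$. Indeed, since $\ML(Y)$ is Euclidean, it extends to a homotopy
$H_s$ with $H_0=f$. Markers are open, so $H$ is a deformation over a neighbourhood
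of $Q$. Now use $H_{s\chi(t)}(t)$ for a cut-off function $\chi$. If the given
deformation fixes the second coordinate in (L5), we can arrange the same for the
extension.
\end{rem}

For a piece $Y$ with $q$ ends we put $\mu(Y)=3h-3+q$ if $Y$ is orientable of genus
$h$, and $\mu(Y)=g+q-3$ if $Y$ is non-orientable of genus $g$. Then
$\mu(Y)\geq|\chi(Y)|-1$, with equality in the non-orientable case. It follows that
the components $Y_i$ of $Y\setminus\gamma$ satisfy
\begin{equation}
\label{count}
\sum_i\mu(Y_i)\geq
\begin{cases}
\mu(Y)-1&\text{if $\gamma$ is two-sided,}\\
\mu(Y)&\text{if $\gamma$ is one-sided.}
\end{cases}
\end{equation}

\begin{prop}
\label{pushing}
Let $Y$ be a piece and $P$ a compact polyhedron with $\dim P<\mu(Y)$. Let
$f\colon P\to\ML(Y)$ satisfy finitely many constraints. Let $U\subset\ML(Y)$ be an
open set which is invariant under scaling and contains all laminations filling $Y$.
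Then $f$ can be deformed to a map into $U$.
\end{prop}

We will recognise filling laminations by the following criterion.

\begin{lemma}
\label{criterion}
Let $\nu\in\ML(Y)$ be non-zero. Suppose that for each curve $\delta\subset Y$ some
geodesic crosses three lifts of $\delta$ but does not cross $\nu$. Then $\nu$
fills $Y$.
\end{lemma}

\begin{proof}
A minimal component of $\nu$ cannot be a curve, so it fills a piece $Z\subset Y$.
If $Z\neq Y$, choose $\delta\subset Y$ adjacent to $Z$. At the middle one of the
three crossings, the given geodesic enters a lift of $Z$ in at least one
direction. It has to leave this lift no later than at the next crossing. So it
contains a lift of an arc across $Z$, and crosses $\nu$ by (L1). This is a
contradiction.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{pushing}.}
We use induction on the dimension of $\ML(Y)$. If $\mu(Y)=0$, then $P$ is empty.
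So assume $\mu(Y)\geq 1$, and that the proposition holds for the components of
$Y\setminus\gamma$, for all curves $\gamma\subset Y$.

\claim{1}
\emph{Let $Y_i$ be the components of $Y\setminus\gamma$, and let $Q$ be a compact
polyhedron with $\dim Q<\sum\mu(Y_i)$. Let each $f_i\colon Q\to\ML(Y_i)$ satisfy
its own finite family of constraints, and let $U_i\subset\ML(Y_i)$ be as in the
proposition. Then we can deform the $f_i$ so that for every $t\in Q$ there is $i$
with $f_i(t)\in U_i$.}

\medskip
If there is one component, this is the inductive hypothesis. Suppose that there
are two. Triangulate $Q$ so finely that in each constraint $(A,O)$ we may replace
$A$ by the union of the simplices meeting it. Let $Q_1$ be the
$(\mu(Y_1)-1)$--skeleton, and let $Q_2$ be the dual skeleton in the barycentric
subdivision. Then $\dim Q_i<\mu(Y_i)$. By induction and Remark~\ref{extension} we
may assume $f_i(Q_i)\subset U_i$.

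Each simplex of the subdivision is the join of its intersections with $Q_1$ and
$Q_2$. Sliding along join lines, we homotope the identity of $Q$, preserving all
simplices, to maps $h_1$ and $h_2$ such that each $t$ satisfies $h_1(t)\in Q_1$ or
$h_2(t)\in Q_2$. The maps $f_i\circ h_i$ are as required.

\claim{2}
\emph{For any curve $\gamma\subset Y$ we can deform $f$ to a map into $O_\gamma$.}

\medskip
Write $f=(f_0,u)$ in the coordinates (L5). After a small deformation, $u$ is
piecewise linear and in general position. Then $Q=u^{-1}(\rho)$ is a
subpolyhedron, and $\dim Q\leq\dim P-1$ if $\gamma$ is two-sided. By
\eqref{count} we have $\dim Q<\sum\mu(Y_i)$ in both cases. On $Q$ we have
$f=\sum f_i+u\gamma$, where $f_i$ takes values in $\ML(Y_i)$.

Consider a constraint $(A,O)$. By (Components), at each $t\in A\cap Q$ either some
$f_i(t)$ lies in $O$, or $\gamma\in O$ and $u(t)>0$. These are open conditions. So
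$A\cap Q$ is a union of closed sets $A_i$ and $A_\gamma$ on which the respective
conditions hold. Impose the constraint $(A_i,O)$ on $f_i$. Let $U_i$ be the
intersection of $\ML(Y_i)$ with those markers of our constraints which contain
$\gamma$. By (Replacement), $U_i$ contains all laminations filling $Y_i$.

Apply Claim 1, keeping $u$ fixed. By (Components), this is a deformation of
$f|_Q$. At its end $f_0=\sum f_i$ satisfies all the constraints on $Q$ by itself:
on $A_i$ because $f_i$ does, and on $A_\gamma$ by the choice of $U_i$. Extend the
deformation to $P$, still keeping $u$ fixed.

Now $(f_0(t),s)\in O$ for all $t\in A\cap Q$ and $s\in\rho$. Choose $T$ larger than
all values of $u$ on $Q$. For $\eta>0$ put $D=(-\eta,T)$ if $\gamma$ is one-sided,
and $D=(-\eta,T)\times(-\eta,\eta)$ otherwise. By compactness there are $\eta$ and
a closed neighbourhood $W$ of $Q$ such that $u(W)\subset D$, and
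$(f_0(t),s)\in O$ for all constraints $(A,O)$, all $t\in A\cap W$ and all
$s\in D$. The set $D\setminus\rho$ is an open interval or a slit rectangle, hence
homeomorphic to a Euclidean space. So the restriction of $u$ to the frontier of
$W$ extends to $u'\colon W\to D\setminus\rho$. Since $D$ is convex, the linear
homotopy from $u$ to $u'$ gives a deformation of $f$. Afterwards the second
coordinate avoids $\rho$, which proves the claim.

\claim{3}
\emph{Let $O$ and $B$ be as in Lemma~\ref{examples}(iii), with $B$ consisting of
curves in $Y$. If $f(P)\subset O[B]$, then we can deform $f$ to a map into $O$.}

\medskip
Add the constraint $(P,O[B])$. For each $\gamma\in B$ in turn, apply Claim 2 and
then add the constraint $(P,O_\gamma)$. The resulting laminations lie in $O[B]$
and have no leaf in $B$, so they lie in $O$.

\medskip
For a curve $\delta$, call $\beta$ a \emph{$\delta$--box} if every geodesic in
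$\overline\beta$ crosses three lifts of $\delta$. Let $H_\delta$ be the union of
the $O_\beta$ over all $\delta$--boxes.

\claim{4}
\emph{For any curve $\delta\subset Y$ we can deform $f$ to a map into $H_\delta$.}

\medskip
By Claim 2 we may assume $f(P)\subset O_\delta$. A leaf crossing $\delta$ is
recurrent, so each of its lifts lies in a $\delta$--box. In particular, a
lamination with a non-closed leaf crossing $\delta$ lies in $H_\delta$. Together
with Lemma~\ref{examples}(ii), this shows that Lemma~\ref{examples}(iii) applies to
$H_\delta$ and any finite set $B$ of curves in $Y$ crossing $\delta$. The open sets
$H_\delta[B]$ cover $f(P)$ and increase with $B$. By compactness one of them
contains $f(P)$, and Claim 3 applies.

\medskip
We can now finish the proof. Enumerate the curves in $Y$ as
$\delta_1,\delta_2,\ldots$, with repetitions if necessary. At step $j$, apply
Claim 4 to $\delta_j$ and call the resulting map $f^j$. Then add finitely many
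constraints $(A,O_\beta)$ satisfied by $f^j$, where the $\beta$ are
$\delta_j$--boxes and the sets $A$ cover $P$.

Suppose that for every $j$ there is $t_j$ with $f^j(t_j)\notin U$. Along a
subsequence, the normalisations of $f^j(t_j)$ converge to some
$\nu\in\ML(Y)\setminus U$. For each curve $\delta\subset Y$, infinitely many terms
of this subsequence hit one and the same $\delta$--box $\beta$. By (L2), some
geodesic in $\overline\beta$ does not cross $\nu$. By Lemma~\ref{criterion}, $\nu$
fills $Y$, which contradicts $\nu\notin U$. \qed

\medskip
With the induction complete, Claims 1--4 hold for all pieces, in particular for
$Y=N$.

\section{Connectivity}
\label{section connectivity}

\subsection{Maps into the ending lamination space}

Fix a proper metric on the space of geodesics of $\HH$. Fix also a compact set $\K$
of geodesics which contains a lift of every leaf of every measured lamination. A
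box is \emph{$\e$--small} if it meets $\K$ and has diameter less than $\e$. Every
lamination filling a piece hits arbitrarily small boxes. For a box $\beta$ put
$$\EL_\beta=\{\lambda\in\EL:\text{some geodesic in }\overline\beta
\text{ does not cross }\lambda\}.$$
This set contains all ending laminations hitting $\beta$. By (L4), those hitting
$\beta$ form an open subset of $\EL$.

\begin{lemma}
\label{small boxes}
For each neighbourhood $W$ of $\lambda\in\EL$ there is $\e>0$ such that
$\EL_\beta\subset W$ for all $\e$--small boxes $\beta$ hit by $\lambda$.
\end{lemma}

\begin{proof}
Otherwise there are $\frac1j$--small boxes $\beta_j$ hit by $\lambda$, and
$\lambda_j\in\EL_{\beta_j}\setminus W$. After passing to a subsequence, the
$\beta_j$ shrink to a geodesic $\ell$, which is a lift of a leaf of $\lambda$. By
(L2), $\ell$ does not cross any accumulation point of normalised measures on the
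$\lambda_j$. By (L3) and (L4) we get $\lambda_j\to\lambda$, a contradiction.
\end{proof}

\begin{theorem}
\label{lifting}
Let $P$ be a countable, locally finite simplicial complex with $\dim P<\mu(N)$.
Let $f\colon P\to\ML(N)$ satisfy a locally finite family of constraints of the
form $(A,O_\beta)$. Then there is a continuous map $\psi\colon P\to\EL$ with
$\psi(A)\subset\EL_\beta$ for each of these constraints.
\end{theorem}

\begin{proof}
Exhaust $P$ by compact subcomplexes $P_j$ with $P_j\subset\mathrm{int}\,P_{j+1}$.
Enumerate the curves as $\delta_1,\delta_2,\ldots$, and let $U_j$ be the union of
the $O_\beta$ over all $\frac1j$--small boxes. At step $j$ we deform the map on
$P_j$ successively into $H_{\delta_1},\ldots,H_{\delta_j}$ and $U_j$, using Claim 4
and Proposition~\ref{pushing}. We extend each deformation to $P$ by
Remark~\ref{extension}. After each of them we add finitely many constraints
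$(A,O_\beta)$, with boxes of the corresponding kind, such that the interiors of the
sets $A$ in $P_j$ cover $P_j$. Let $f^j$ be the map obtained at the end of
step $j$.

Let $\Lambda$ be the set of limits of sequences $(t_k,\nu_k)$, where
$t_k\in P_{j_k}$, $j_k\to\infty$, and $\nu_k$ is the normalisation of
$f^{j_k}(t_k)$. This is a closed subset of $P\times\ML(N)$ with a non-empty fibre
$\Lambda(t)$ over each $t\in P$. Suppose that $t$ lies in the interior of $A$, for
a constraint $(A,O_\beta)$ added at some step. By (L2), for every
$\nu\in\Lambda(t)$ there is a geodesic in $\overline\beta$ not crossing $\nu$.

Applying this to the $\delta$--boxes, we see from Lemma~\ref{criterion} that each
$\nu\in\Lambda(t)$ fills $N$. Applying it to the $\frac1j$--small boxes and letting
$j\to\infty$, we find for any $\nu,\nu'\in\Lambda(t)$ a geodesic crossing neither
of them. By (L3), all elements of $\Lambda(t)$ have the same support $\psi(t)$.
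Since $\Lambda$ is closed, $\psi$ is continuous by (L4).

Finally, let $(A,O_\beta)$ be one of the original constraints and let $t\in A$.
Then all $f^j(t)$ hit $\beta$, so $\psi(t)\in\EL_\beta$ by (L2).
\end{proof}

\begin{cor}
\label{connected}
If $\mu(N)\geq 1$, then $\EL$ is $(\mu(N)-2)$--connected and locally
$(\mu(N)-2)$--connected.
\end{cor}

\begin{proof}
Taking a point for $P$ in Theorem~\ref{lifting}, we see that $\EL$ is non-empty.
Let $1\leq k<\mu(N)$, let $\psi\colon S^{k-1}\to\EL$ be continuous, and take $F$
from Lemma~\ref{selection}(ii). For $j\geq 1$ and $z\in S^{k-1}$, choose a
$\frac1j$--small box $\beta$ hit by $\psi(z)$. There is a closed ball $A$ about $z$,
of radius less than $\frac1j$, such that all elements of $\psi(A\cap S^{k-1})$ and
$F(A\cap B^k)$ hit $\beta$. For each $j$ retain finitely many of these balls whose
interiors cover $S^{k-1}$.

The constraints $(A\cap B^k,O_\beta)$ form a locally finite family on $B^k$.
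Theorem~\ref{lifting} turns $F$ into a map $B^k\to\EL$. By
Lemma~\ref{small boxes}, it extends $\psi$ continuously to the closed ball.

For the local statement, let $W$ be a neighbourhood of $\lambda_0$. Choose a box
$\beta_0$ hit by $\lambda_0$ with $\EL_{\beta_0}\subset W$. If the image of $\psi$
is close enough to $\lambda_0$, we may assume $F(B^k)\subset O_{\beta_0}$ and add
the constraint $(B^k,O_{\beta_0})$. The extension then takes values in $W$.
\end{proof}

For $N=S_{g,p}$ this is Gabai's theorem \cite{G2}.

\subsection{An essential sphere}
\label{section sphere}

From now on $N=N_{g,p}$ and $m=g+p-4=\mu(N)-1\geq 0$.

Take a sphere with $g$ boundary circles and $p$ punctures. Cut it into pairs of
pants along curves $\gamma_0,\ldots,\gamma_m$, and give it a hyperbolic metric with
zero twists. It then has an isometric reflection which preserves each pair of pants
and fixes the seams. We obtain $N$ by identifying antipodal points on each boundary
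circle. The reflection descends to an isometry $\tau$ of $N$. The seams join up
into simple geodesics, closed or running from cusp to cusp, which we call
\emph{mirrors}.

\begin{lemma}
\label{mirror}
No ending lamination is invariant under $\tau$.
\end{lemma}

\begin{proof}
An ending lamination crosses each mirror, so each of its leaves crosses the mirror
infinitely often. If the lamination is invariant, then these crossings are
perpendicular, since otherwise the leaf would cross its own image. But a geodesic
which meets the mirror perpendicularly twice is closed.
\end{proof}

Let $\Omega\subset\ML(N)$ be the open set of laminations crossing all the
$\gamma_i$ and the $g$ one-sided curves coming from the boundary circles. In each
pair of pants, the measured foliation of $\nu\in\Omega$ is the standard one
determined by the boundary measures, and we can choose it $\tau$--invariant. There
is no freedom in gluing along the one-sided curves. The gluing along $\gamma_i$ is
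described by the Dehn--Thurston twist parameter $t_i$, which we measure from the
symmetric gluing. Put
$$\theta\colon\Omega\to\R^{m+1},\qquad \theta_i(\nu)=t_i(\nu)/i(\nu,\gamma_i).$$
The map $\theta$ is continuous and invariant under scaling. It is equivariant for
the group $\Z^{m+1}$ generated by the Dehn twists in the $\gamma_i$, acting on
$\R^{m+1}$ by translations. If $\theta(\nu)=0$, then $\nu$ is $\tau$--invariant. By
Lemma~\ref{mirror}, $\theta$ does not vanish on laminations filling $N$.

\medskip\par\noindent\textbf{Proof of Theorem~\ref{connectivity}.}
The first assertion is Corollary~\ref{connected}. It also allows us to build, cell
by cell, a $\Z^{m+1}$--equivariant map $\psi$ to $\EL$ from the $m$--skeleton of
the unit cubulation of $\R^{m+1}$. By equivariance and compactness there is $C$
such that
$$|\theta(\nu)-x|<C\quad\text{for all $x$ and all }\nu\in\Delta(\psi(x)).$$
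Let $\Sigma$ be the boundary of the cube $[-L,L]^{m+1}$, for an integer $L>C$. Let
$K\subset\EL$ be any compact set containing $\psi(\Sigma)$. By
Lemma~\ref{selection}(i) there is a continuous $s\colon K\to\Omega$ such that
$\theta\circ s$ does not vanish and $|\theta(s(\psi(x)))-x|<C$ for $x\in\Sigma$.
Hence the composition
$$\Sigma\xrightarrow{\ \psi\ }K\xrightarrow{\ \theta\circ s\ }\R^{m+1}\setminus\{0\}$$
is homotopic to the inclusion, and so is essential.

If $\psi|_\Sigma$ were null-homotopic in $\EL$, we would get a contradiction by
taking for $K$ the image of the homotopy. Taking $K=\psi(\Sigma)$, we obtain a
compact subset of $\EL$ with an essential map to $S^m$. Its dimension is at least
$m$. \qed

\begin{rem}
\label{disconnected}
If $m=0$, then $\theta$ has constant sign on each connected set $\Delta(\lambda)$.
By (L4) this sign is a continuous function on $\EL$. It takes both values, so $\EL$
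is disconnected.
\end{rem}

\section{Dimension in genus at most three}
\label{section dimension}

In this section and the next we assume $g\leq 3$. Let $S$ be the orientation cover
of $N$, and let $\C$ be the curve graph of $S$. We regard a curve of $N$ as a vertex
of $\C$ by choosing a component of its preimage. The Teichm\"uller space $\T$ of $N$
is the fixed point set of the deck involution in the Teichm\"uller space of $S$. In
particular, it is convex. For $X\in\T$, let $\pi(X)\in\C$ be a curve of least
extremal length.

We need the following. The graph $\C$ is hyperbolic, and $\pi$ sends Teichm\"uller
geodesics to uniform unparametrised quasi-geodesics
\cite[Theorems 2.3 and 2.6]{MM}. We have $\partial\C=\EL(S)$, and the Teichm\"uller
ray defined by a filling lamination converges under $\pi$ to its support
\cite{Kla}. A sequence of curves converges to $\lambda\in\EL$ in $\C\cup\partial\C$
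if and only if its normalisations accumulate only in $\Delta(\lambda)$
\cite{Kla,Ham}.

Fix $X_0\in\T$, and let $(\cdot|\cdot)$ be the Gromov product on $\C\cup\partial\C$
based at $o=\pi(X_0)$. Let $\kappa$ be a positive integer such that
$(x|z)\geq\min\{(x|y),(y|z)\}-\kappa$ for all $x,y,z$. In this section,
\emph{bounded} means bounded in terms of $N$ only.

The next lemma is the only place where we use $g\leq 3$. The curves in it become
isotopic when punctures are forgotten. Complexes of such curves were studied in
\cite{KLS}.

\begin{lemma}
\label{cover}
There is an open cover $\{U_v\}$ of $\T$, indexed by curves of $N$, satisfying the
following.
\begin{enumerate}[(i)]
\item Each $X\in\T$ lies in at most $m+2$ of the sets $U_v$, and their indices are
pairwise disjoint curves.
\item For $X\in U_v$, the distance $d(\pi(X),v)$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_0$ be obtained from $N$ by filling in punctures, keeping two chosen ones if
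$g=1$ and none otherwise. For $X\in\T$ we put a flat structure on $N_0$ in the
conformal class of $X$.

If $g=2$, we use the flat metric on the Klein bottle. Thus $N_0$ is a flat cylinder
with horizontal core, whose two ends are glued by a reflection.

If $g=1$ or $g=3$, fix a one-sided curve $c\subset N_0$ with orientable complement.
On the orientation cover of $N_0$, take the Jenkins--Strebel differential with one
horizontal cylinder whose core is the preimage of $c$. It is unique up to scale and
depends continuously on $X$ \cite{HM}. It presents $N_0$ as a flat M\"obius band
with core $c$, whose boundary circle is glued to itself along a spine of
$N_0\setminus c$. For $g=1$ the spine is a segment joining the two punctures, and
the circle is folded in half. For $g=3$ it is a theta graph or a figure eight, and
the circle is glued like a hexagon or a quadrilateral with opposite sides
identified. In each case the gluing commutes with the antipodal map of the circle.
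Note that the vertical segments across the band join antipodal points.

In all three cases, therefore, every regular vertical leaf closes up after
traversing the cylinder or band at most twice. The vertical leaves form a bounded
number of maximal cylinders and M\"obius bands.

Now put the punctures back. Let $U_v$ be the set of $X$ for which $v$ is homotopic
in $N$ to a regular horizontal leaf missing the punctures. Such leaves are closed,
and they persist under small changes of $X$. So the $U_v$ form an open cover. The
leaves through the punctures cut $N_0$ into at most $p-1$, $p$ or $p+1$ cylinders
and M\"obius bands, for $g=1$, $2$ or $3$ respectively. This number is $m+2$, which
proves (i).

For (ii), lift the flat structure to $S$ and scale it to area one. The product of
the lengths of a horizontal and a vertical closed leaf is bounded, and so is their
intersection number. Hence in one of the two directions all closed leaves have
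bounded length. There is a bounded number of maximal cylinders in that direction,
so one of them has area bounded from below. Its core $w$ has bounded extremal
length. Since $i(w,\pi(X))^2$ is at most the product of the two extremal lengths,
$w$ has bounded intersection number with $\pi(X)$. It also has bounded intersection
number with every horizontal closed leaf. This gives (ii).
\end{proof}

We now transfer this cover to $\EL\times I$, in the spirit of Bestvina--Mess
\cite{BM}. Fix an open cover $\U$ of $\EL$. Call a box $\beta$ \emph{fine} if
$\EL_\beta$ is contained in a member of $\U$. For $\lambda\in\EL$, let
$\Sh(\lambda,r)$ be the set of curves and ending laminations $x$ of $N$ with
$(x|\lambda)\geq r$.

By Lemma~\ref{small boxes}, $\lambda$ hits a fine box $\beta$. Since $O_\beta$ is
open, for large $r$ all elements of $\Sh(\lambda,r)$ hit $\beta$. Let $R(\lambda)$
be the least integer $r\geq 0$ such that all elements of $\Sh(\lambda,r)$ hit a
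common fine box. Then
\begin{equation}
\label{slow}
(\lambda|\lambda')\geq R(\lambda)+2\kappa\quad\Longrightarrow\quad
|R(\lambda)-R(\lambda')|\leq\kappa.
\end{equation}
Indeed, we have $\Sh(\lambda',R(\lambda)+\kappa)\subset\Sh(\lambda,R(\lambda))$, so
$R(\lambda')\leq R(\lambda)+\kappa$. This in turn gives
$\Sh(\lambda,R(\lambda')+\kappa)\subset\Sh(\lambda',R(\lambda'))$, and so the
reverse inequality.

\begin{lemma}
\label{product cover}
There is a constant $M$, depending only on $N$, such that for each $L>0$ there is
an open cover $\{W_v\}$ of $\EL\times I$ satisfying Lemma~\ref{cover}(i) and the
following. If $(\lambda,s)\in W_v$, then both $d(o,v)$ and $(v|\lambda)$ differ
from $R(\lambda)+L+sL$ by at most $M$.
\end{lemma}

\begin{proof}
The ray from $X_0$ defined by a measure on $\lambda$ lies in $\T$. Choose on it a
point $\Theta(\lambda,s)$ whose image $x$ under $\pi$ has both $d(o,x)$ and
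$(x|\lambda)$ within a bounded error of $R(\lambda)+L+sL$. The function $\Theta$
need not be continuous. However, by \eqref{slow} and hyperbolicity, each point of
$\EL\times I$ has a neighbourhood on which $\pi\circ\Theta$ has bounded diameter.

Refine these neighbourhoods to a locally finite open cover with nerve of dimension
at most $\dim\EL+1$, which is finite by (L4). Map each vertex of the nerve to a
value of $\Theta$ on the corresponding set. Order the vertices. Extend the map over
each simplex by coning from its first vertex to the opposite face along
Teichm\"uller geodesics. Since these project to uniform quasi-geodesics, and the
dimension is bounded, each simplex has image of bounded diameter in $\C$.

Composing with a partition of unity, we get a continuous map
$\Theta'\colon\EL\times I\to\T$ such that $\pi\circ\Theta'$ is at bounded distance
from $\pi\circ\Theta$. Put $W_v=\Theta'^{-1}(U_v)$ and apply Lemma~\ref{cover}.
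\end{proof}

From now on we fix $L=3M+3\kappa+1$.

\begin{prop}
\label{dimension}
We have $\dim\EL\leq m$.
\end{prop}

\begin{proof}
Let $(\lambda,s)$ and $(\lambda',s')$ lie in $W_v$. By Lemma~\ref{product cover},
$$(\lambda|\lambda')\geq d(o,v)-2M-\kappa\geq R(\lambda)+2\kappa.$$
So the projection of $W_v$ to $\EL$ lies in $\Sh(\lambda,R(\lambda))$, hence in a
member of $\U$. By \eqref{slow} we also have $L|s-s'|\leq 2M+\kappa<L$. Thus
$\{W_v\}$ refines the product of $\U$ with the cover $\{[0,1),(0,1]\}$ of $I$. Its
nerve has dimension at most $m+1$.

Let $k=\dim\EL$. Since $k$ is finite, the Hopf extension theorem \cite{Do} gives a
closed set $A\subset\EL$ and a non-zero class in the \v{C}ech cohomology group
$\check H^k(\EL,A;\Z)$. Choose $\U$ so that this class is represented on its nerve.
The product of the class with the generator of $H^1(I,\partial I;\Z)$ is non-zero,
by the suspension isomorphism. It is represented on the product cover, and
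therefore on $\{W_v\}$. Hence $k+1\leq m+1$.
\end{proof}

\section{Universality}
\label{section universality}

By (L4), Theorem~\ref{connectivity}, Proposition~\ref{dimension} and
Theorem~\ref{characterisation}, the following completes the proof of
Theorem~\ref{low genus}. As in \cite{HP}, we attract the given discs towards
non-filling laminations.

\begin{prop}
If $g\leq 3$, then $\EL$ has the locally finite $m$--discs property.
\end{prop}

\begin{proof}
Let $\U$ be an open cover of $\EL$, and keep the notation of
Section~\ref{section dimension}. Take a locally finite partition of unity $(p_v)$ on
$\EL$ subordinate to the sets $\{\lambda:(\lambda,0)\in W_v\}$. The curves $v$ with
$p_v(\lambda)>0$ are disjoint, so
$$h(\lambda)=\sum_v p_v(\lambda)\,v$$
defines a continuous map $h\colon\EL\to\ML(N)$. Suppose that
$(\lambda|\lambda_0)\geq R(\lambda_0)+2\kappa$. By \eqref{slow} and
Lemma~\ref{product cover}, $\lambda$ and all components of $h(\lambda)$ lie in
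$\Sh(\lambda_0,R(\lambda_0))$. So each $\lambda_0\in\EL$ has a neighbourhood on
which $\lambda$ and $h(\lambda)$ hit one fixed fine box.

Let $f_j\colon I^m\to\EL$ be the given maps, and fix $j$. Cover $I^m$ by finitely
many closed sets $A$, each with a fine box $\beta$ hit by all elements of $f_j(A)$
and of $h(f_j(A))$. We impose the constraints $(A,O_\beta)$ on $h\circ f_j$.

Let $B_j$ be the finite set of curves occurring in $h\circ f_j$. Consider the
$\frac1j$--small boxes which contain a geodesic not crossing some curve of $B_j$,
and let $O_j$ be the union of the corresponding sets $O_\beta$. Each $v\in B_j$ has
a lift in such a box. Each lamination filling a piece adjacent to $v$ hits such a
box. Thus Lemma~\ref{examples}(iii) applies, and $h\circ f_j$ takes values in
$O_j[B_j]$.

By Claim 3 of Section~\ref{section markers} we can deform $h\circ f_j$ into $O_j$.
Add finitely many constraints, with domains covering $I^m$, whose boxes are among
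those defining $O_j$. Theorem~\ref{lifting} now gives a map $f'_j\colon I^m\to\EL$.
For each $t$, the points $f_j(t)$ and $f'_j(t)$ lie in $\EL_\beta$ for a fine box
$\beta$, hence in a common member of $\U$.

It remains to verify local finiteness. If it fails, then along a subsequence we have
$f'_j(t_j)\to\lambda\in\EL$. For each $j$ there are a curve $v_j\in B_j$ and a
$\frac1j$--small box whose closure contains a geodesic not crossing $f'_j(t_j)$ and
a geodesic not crossing $v_j$. We may assume that these boxes shrink to a geodesic
$\ell$. By (L2), $\ell$ crosses neither $\lambda$ nor any accumulation point of the
normalised $v_j$. By (L3), $v_j\to\lambda$ in $\C\cup\partial\C$. In particular,
$d(o,v_j)\to\infty$.

The curve $v_j$ occurs in $h(\lambda_j)$ for some $\lambda_j\in\EL$. By
Lemma~\ref{product cover} we have $(v_j|\lambda_j)\geq d(o,v_j)-2M$, so
$\lambda_j\to\lambda$. By \eqref{slow}, for large $j$ we get
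$$d(o,v_j)\leq R(\lambda_j)+L+M\leq R(\lambda)+\kappa+L+M,$$
which is a contradiction.
\end{proof}

\section{Even genus}
\label{section even}

Let $g\geq 4$ be even. Put $N=N_{g,0}$ and $N'=N_{1,g}$. We have
$$\pi_1(N')=\langle a,x_1,\ldots,x_g\mid a^2x_1\cdots x_g\rangle,$$
where $a$ is one-sided and the $x_i$ are peripheral. Since $g$ is even, there is a
homomorphism to $\Z/2$ sending $a$ to $0$ and each $x_i$ to $1$. It defines a double
cover of the projective plane branched over the $g$ punctures. This cover is
non-orientable, because $a$ lifts, and has Euler characteristic $2-g$. So it is $N$.

Give the projective plane a hyperbolic metric with $g$ cone points of angle $\pi$,
and lift it to $N$. The deck involution $\iota$ is then an isometry with isolated
fixed points. For orientable surfaces, branched covers are a known source of ending
laminations \cite{LS,RS}. The same construction works here.

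\begin{lemma}
\label{cover embedding}
There is a continuous injective map $\EL(N')\to\EL(N)$.
\end{lemma}

\begin{proof}
A measured foliation on $N'$ has one-pronged singularities only at the punctures, so
it lifts to a measured foliation on $N$. This gives a continuous map
$\nu\mapsto\tilde\nu$ from $\ML(N')$ to $\ML(N)$, which doubles intersection
numbers.

Suppose that $\nu\neq 0$ and that $\tilde\nu$ does not fill $N$. Consider the closed
leaves of $\tilde\nu$, together with the curves adjacent to the pieces filled by its
other minimal components. They form a non-empty $\iota$--invariant multicurve not
crossing $\tilde\nu$. A component of this multicurve projects either to a simple
closed geodesic missing the cone points, or to an embedded arc joining two cone
points. In the first case take this geodesic. In the second take the boundary of a
regular neighbourhood of the arc. We get an essential curve of $N'$ whose lift has
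zero intersection number with $\tilde\nu$. Hence $\nu$ does not fill $N'$.

Thus filling laminations lift to filling laminations. Two filling laminations have
the same support if and only if their intersection number is zero. So lifting
induces an injective map $\EL(N')\to\EL(N)$, and this map is continuous by (L4).
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main}.}
By Theorem~\ref{connectivity}, $\EL(N)$ is not $(g-4)$--connected. By
Theorem~\ref{low genus}, $\EL(N')$ is the N\"obeling space of dimension
$1+g-4=g-3$. So it contains every compact metric space of that dimension. The map of
Lemma~\ref{cover embedding} is an embedding on compact subsets, hence the same holds
for $\EL(N)$.

Suppose that $\EL(N)$ is the N\"obeling space of dimension $k$. Then $k\geq g-3$, so
$\EL(N)$ is $(g-4)$--connected. This is a contradiction. \qed

\medskip
Corollary~\ref{corollary} follows from the three theorems and
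Remark~\ref{disconnected}.

\end{document}
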